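# Tree comparisons do not characterize subsets of nonnegatively curved spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva, Petrunin and Zolotov asked whether a finite metric space that satisfies all tree comparisons embeds isometrically into an Alexandrov space of nonnegative curvature. We show that the answer is no, even if an arbitrarily large fixed distortion is allowed. We also give a six-point space that satisfies all bipolar comparisons and has no isometric embedding. This refutes the proposed six-point extension of the five-point Toponogov theorem.

## 1. Introduction

An *Alexandrov space* will mean a complete length space of nonnegative curvature, of any finite or infinite dimension. Gromov [G, §1.19₊] asked for an intrinsic description of the subsets of such spaces. The isometric and bi-Lipschitz versions of this problem are discussed in [ANN, §1.4].

The following conditions were introduced in [LPZ]. Label the vertices of a finite tree by points of a metric space $X$, allowing repetitions. A *model* places the vertices in Hilbert space so that the distance between any two is at least the distance between their labels, with equality for adjacent vertices. The space $X$ satisfies the *comparison* for this tree if every labelling has a model. A tree is *bipolar* if it consists of two adjacent vertices, the *poles*, and leaves attached to them. Stars are a special case.

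### Previous results

- Alexandrov spaces satisfy all star comparisons [AKP]. These imply the Lang–Schroeder–Sturm inequalities [LS, S], stated as (2) below.
- For spaces with at most five points, these inequalities suffice for isometric embeddability (Lebedeva and Petrunin [LP2]).
- For six points, star comparisons do not suffice. An example is due to Ivanov, and it is excluded by a bipolar comparison; see [LPZ].
- A separable space satisfies all tree comparisons if and only if it is the target of a submetry defined on a subset of Hilbert space [LPZ]. For complete length spaces this condition is strictly stronger than nonnegative curvature.

These results led to three questions. The first two are in the final remarks of [LPZ], and the third is in [LP1, §6].

1. Does every finite space satisfying all tree comparisons embed isometrically into an Alexandrov space?
2. Does every space satisfying all tree comparisons embed isometrically into a quotient of Hilbert space by an isometric group action with closed orbits?
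3. Does a six-point space embed isometrically into an Alexandrov space if it satisfies the comparisons for the three bipolar trees on six vertices (the 5-, 2(2)- and 3(1)-trees)?

### New results

All three answers are negative.

**Theorem 1.** For every $L\ge1$ there is a finite metric space that satisfies all tree comparisons and does not embed with distortion at most $L$ into any Alexandrov space.

**Theorem 2.** There is a six-point metric space that satisfies all bipolar comparisons, with any number of leaves, and does not embed isometrically into any Alexandrov space.

The quotients in Question 2 are Alexandrov spaces, so Theorem 1 answers Questions 1 and 2. It also shows that the Lang–Schroeder–Sturm inequalities do not characterize subsets of Alexandrov spaces up to bounded distortion. To my knowledge, even this consequence is new. The number six in Theorem 2 is optimal by [LP2].

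### Method

The starting point for Theorem 2 is the key lemma of Lebedeva [L]. She puts a collinear triple through each of two poles. Since adjacent angles sum to $\pi$, opposite comparison inequalities become equalities, and the resulting rigid configuration controls the distance between its far ends.

For Theorem 2 we use this mechanism at three poles. Any two of them are compatible, but all three are not.

For Theorem 1 we average over a large star at each of two poles. This gives an inequality between the far ends of a bipolar configuration (Lemma 3). Its proof treats the two ends of an edge symmetrically, whereas a model of a rooted tree need not do so. We exploit this difference at many scales.

### Conventions

We write $|xy|$ for distance. Passing to an ultrapower, we may assume that Alexandrov spaces are geodesic [AKP2]. We use two facts about them. For a constant-speed shortest path $\gamma$ parametrized by $[0,1]$ and any point $z$,
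$$|z\gamma(t)|^2\ge(1-t)|z\gamma(0)|^2+t|z\gamma(1)|^2-t(1-t)|\gamma(0)\gamma(1)|^2.\tag{1}$$
For independent copies $Z,Z'$ of a finitely supported random point and any point $z$ [LS, S],
$$\mathbb E|ZZ'|^2\le2\,\mathbb E|Zz|^2.\tag{2}$$

## 2. Proof of Theorem 2

Define the **squared** distances on $\{p,a,a',x,y,q\}$ by the following table. They are invariant under exchanging $a$ and $a'$.

| | $a$ | $a'$ | $x$ | $y$ | $q$ |
|---|---|---|---|---|---|
| $p$ | 81 | 81 | 101 | 389 | 404 |
| $a$ | | 324 | 164 | 164 | 449 |
| $a'$ | | | 164 | 164 | 449 |
| $x$ | | | | 656 | 909 |
| $y$ | | | | | 317 |

**Stars.** The planar configuration
$$p=(0,0),\quad a=(-9,0),\quad a'=(9,0),\quad x=(-1,-10),\quad y=(-17,10),\quad q=(2,20)$$
reproduces the table except for the pairs $a'x,a'y,aq,yq$. For these it gives the larger values $200,776,521,461$. It is therefore a model $\Sigma_p$ for the star centred at $p$.

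Replace $q$ by $(-15,10,\sqrt{313})\in\mathbb R^3$. Its squared distances to $p,a,a',x,y$ become $638,449,989,909,317$. This gives a star model $\Sigma_a$, and by symmetry we get $\Sigma_{a'}$.

For each $z\in\{x,y,q\}$, the table gives
$$|st|^2\le|sz|^2+|zt|^2\quad\text{for all }s,t.\tag{3}$$
For distinct points the closest cases are $324\le164+164$, $449\le164+317$ and $909\le656+317$. Hence mutually orthogonal edges give a star model $\Sigma_z$. The existence of these six star models also proves the triangle inequality.

**Two poles.** Let the poles have labels $z,z'$. Leaves with the same label and the same pole can be put at the same point. If $z=z'$, use $\Sigma_z$. Up to symmetry, three cases remain.

- *$z\in\{x,y,q\}$.* Start with $\Sigma_{z'}$. At its point labelled $z$, attach the leaves of $z$ in new, mutually orthogonal directions. This is a model by (3).
- *$\{z,z'\}=\{p,a\}$.* The configurations $\Sigma_p$ and $\Sigma_a$ agree except at $q$, so their union is a model.
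- *$\{z,z'\}=\{a,a'\}$.* Delete $a'$ from $\Sigma_a$. For the second pole, translate this configuration by a vector of length $18$ orthogonal to it, and relabel the centre $a'$. Put any leaf labelled $a$ or $a'$ at the pole with that label. This is a model because $|as|=|a's|$ for $s\ne a,a'$.

**There is no isometric embedding.** Suppose the six points lie in an Alexandrov space. The triples $(a,p,a')$, $(x,a,y)$, $(x,a',y)$ and $(x,p,q)$ give equality in the triangle inequality. Choose a shortest path from $a$ to $a'$ through $p$. Let $m,m'$ be its points at distance $1$ from $p$, towards $a,a'$ respectively.

Apply (1) first on $[p,a]$, and then on a shortest path from $x$ to $y$ with midpoint $a$:
$$|ym|^2\ge\tfrac89\cdot389+\tfrac19\cdot164-8=356,$$
$$|xm|^2+|ym|^2\le2\cdot64+2\cdot164=456.$$
Thus $|xm|\le10$, and
$$|qm|^2\ge(3\sqrt{101}-10)^2>406.$$
By symmetry, $|qm'|^2>406$. Now (1) on $[m,m']$ gives $404=|qp|^2>405$, a contradiction. ∎

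## 3. An averaged two-pole inequality

Let $f$ map a finite group $G$ to an Alexandrov space, and put
$$\mathcal E(g)=\mathbb E_{x\in G}\,|f(x)f(xg)|^2=\mathcal E(g^{-1}).$$

**Lemma 3.** Let $u_1,\dots,u_N\in G$, let $i,j,l$ be independent uniform indices, and put $E=\mathbb E\,\mathcal E(u_i)$. Then
$$\mathbb E\,\mathcal E(u_iu_j^{-1})\le2E,\tag{4}$$
$$\mathbb E\Big[\mathcal E(u_i^{-1}u_ju_l^{-1})+\tfrac12\mathcal E(u_i^{-1}u_j)+\tfrac12\mathcal E(u_iu_j^{-1})\Big]\le5E.\tag{5}$$

Inequality (4) is the doubling inequality familiar from Ohta's work on Markov type [O]. For (5) we compare at an auxiliary point between the poles, as in the rigidity lemma of [LPZ].

*Proof.* For (4), apply (2) to $Z=f(xu_i^{-1})$ and $z=f(x)$, then average over $x$.

For (5), choose a midpoint $m(x,j)$ of $f(x)$ and $f(xu_j)$. Fix $x$, and write $p_i=f(xu_i)$, $m_i=m(x,i)$ and $E_x=\mathbb E|f(x)p_i|^2$. By (2) and (1),
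$$\tfrac12E_x\ge\mathbb E|m_im_j|^2\ge\tfrac12\mathbb E|p_im_j|^2+\tfrac18E_x-\tfrac14E_x.$$
Average over $x$, and repeat the argument at the other ends of the edges. This gives
$$\mathbb E|f(xu_i)\,m(x,j)|^2\le\tfrac54E,\qquad \mathbb E|f(xu_ju_l^{-1})\,m(x,j)|^2\le\tfrac54E.$$
For fixed $x,j$, let $Z$ equal $f(xu_i)$ or $f(xu_ju_l^{-1})$, each with probability $\frac12$. Apply (2) with $z=m(x,j)$, average over $x,j$, and multiply by $2$. ∎

## 4. The spaces of Theorem 1

Fix $\Lambda\ge1$. From now on, $C$ denotes positive constants depending only on $\Lambda$. Let $n$ be large and put $N=3n+1$.

For $x_i\ge0$ with sum $s$, write
$$\operatorname{Ent}(x_1,\dots,x_r)=s\log s-\sum x_i\log x_i.$$
This function is nondecreasing in each variable and is at least $(s-\max x_i)\log2$. If a list is divided into groups, its entropy is the entropy of the group sums plus the entropies of the groups.

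### 4.1. Blocks

Let $F$ be the free product of groups of order two whose generators, called *letters*, are indexed by $\{1,\dots,N\}^{2n}$. Let $T$ be its Cayley tree, with unit edges and path metric $\rho$. A *path* $J$ is a segment in $T$, possibly ending inside edges, and $|J|$ is its length.

A *turn* is a pair of distinct edges with a common vertex. Its *level* is the largest coordinate in which their letters differ. The turns of a path are those at its interior vertices.

A *$0$-block* is an edge, and its type is the empty sequence. For $1\le k\le n$ we define:

- A *$k$-arrow* of type $\tau$ is a path made of two $(k-1)$-blocks of type $\tau$ meeting at a turn of level $2k-1$. It is directed so that coordinate $2k-1$ increases at this turn.
- A *$k$-block* of type $(\tau,4)$, respectively $(\tau,6)$, is a path made of two, respectively three, $k$-arrows of type $\tau$. Consecutive arrows must meet at a turn of level $2k$ and have opposite directions.

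A block of type $(\tau_1,\dots,\tau_k)$ has length $\tau_1\cdots\tau_k$. Its turns of level greater than $2j$ cut it into $j$-blocks of equal length, called *sub-blocks*. Each turn between two arrows has a *kind*: it is a source or a sink.

Call a $k$-block with three arrows *long*, and parametrize it by $[0,6\ell]$. Its turns at $\ell,3\ell,5\ell$ have level $2k-1$. Its turns at $2\ell$ and $4\ell$ have level $2k$ and are of **opposite kinds**. All its other turns have lower level.

### 4.2. Values of paths

A path $J$ is *regular* if it lies in some block. A *core* of $J$ is a segment $c$ between two turns of $J$ of the same even level, with only lower turns between them. For regular $J$ put
$$H(J)=\sum_{c}\min\Big\{\big(\operatorname{dist}(c,\partial J)-\tfrac34|c|\big)_+,\ \tfrac14|c|\Big\},\qquad V(J)=|J|+\frac\Lambda nH(J),$$
and set $V(\varnothing)=0$.

If $J$ lies in a block $S$, its cores are middle arrows of long sub-blocks $B=[0,6\ell]$ of $S$. Hence $H(J)=\sum_Bh_B(J)$, where
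$$h_B(J)=\big(\tfrac\ell2-\max\{s,\,6\ell-t\}\big)_+\quad\text{if }J\cap B=[s,t],$$
and $h_B(J)=0$ if $J\cap B$ is empty. For each $k$, the $k$-sub-blocks have disjoint interiors. Therefore, for $J'\subset J$,
$$|J\setminus J'|\le V(J)-V(J')\le(1+\Lambda)|J\setminus J'|.\tag{6}$$

Cut $J$ at a point $m$ into $J_1$ and $J_2$. Call a long sub-block $B$ of $S$ *active* if $m$ is interior to $B$ and $h_B(J)>0$. Put $s_B=\min\{|J_1\cap B|,|J_2\cap B|\}$. Then
$$V(J)-V(J_1)-V(J_2)\le\frac\Lambda n\sum_{B\text{ active}}s_B.\tag{7}$$
The active blocks are nested, their lengths grow by factors of at least $4$, and each has length at most $\frac65|J|$. Consequently,
$$\sum_{B\text{ active}}\min\{x,|B|\}\le Cx\log(2y/x)\qquad\text{if }0<x\le y\text{ and }|J|\le y.\tag{8}$$
Taking $x=\min\{|J_1|,|J_2|\}$ and $y=|J|$ bounds (7) by $\frac Cn\operatorname{Ent}(|J_1|,|J_2|)$. By the grouping rule, every subdivision of $J$ satisfies
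$$V(J)\le\sum V(J_i)+\frac Cn\operatorname{Ent}(|J_1|,\dots,|J_r|).\tag{9}$$

### 4.3. The squared distance

For vertices $u,w$ of $T$ define
$$\omega(u,w)=\rho(u,w)^{1-1/n},\qquad W(u,w)=\max_{J\subset[u,w]\text{ regular}}V(J),\qquad D=\omega+W.$$
These functions are invariant under left multiplication by $F$, and $\omega$ is a metric. A regular path has $|J|\le6^n$, so $|J|\le6|J|^{1-1/n}$. With (6), this gives
$$\omega\le D\le C\omega.\tag{10}$$

For any vertices $x_0,\dots,x_r$, with $d_i=D(x_{i-1},x_i)$, we have
$$W(x_0,x_r)\le\sum W(x_{i-1},x_i)+\frac Cn\operatorname{Ent}(d_1,\dots,d_r),\tag{11}$$
and hence the same inequality with $D$ in place of $W$.

To prove (11), let $J$ realize $W(x_0,x_r)$ and project the points $x_i$ to $J$. The running maxima of the projections cut $J$ into consecutive pieces $J_i$. Each nondegenerate $J_i$ lies in $[x_{i-1},x_i]$. Thus $|J_i|\le V(J_i)\le W(x_{i-1},x_i)\le d_i$, and (9) applies.

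**Proposition 4.** For fixed $\Lambda$ and all sufficiently large $n$, every finite tree labelled by vertices of $T$ has a model with respect to $\sqrt D$.

We prove this in Section 5.

### 4.4. Proof of Theorem 1

The group $F$ is residually finite. Choose a finite quotient $G=F/F_0$ such that all nontrivial elements of $F_0$ are very long, and put
$$d(\bar u,\bar w)^2=\min_{h\in F_0}D(u,hw).$$
By (10), we can arrange that $d(\bar u,\bar w)^2=D(u,w)$ whenever $\rho(u,w)\le6^n$.

A tree labelled in $G$ lifts, edge by edge, to a tree labelled in $F$ in which every edge realizes this minimum. A model for the lift is a model for the original tree. So $(G,d)$ satisfies all tree comparisons. In particular, $d$ satisfies the triangle inequality.

Suppose that a map $f$ from $G$ to an Alexandrov space satisfies $d(x,y)\le|f(x)f(y)|\le L\,d(x,y)$. Every letter then has $\mathcal E\le2L^2$.

For a word $w$ in the alphabet $\{1,\dots,N\}^j$, let $w_s$ be obtained by appending the suffix $s$ to each letter. Let $\bar{\mathcal E}(w)$ be the average of $\mathcal E(w_s)$ over $s\in\{1,\dots,N\}^{2n-j}$. The inverse of a word is its reversal. Call $w$ a *$k$-word* if $j=2k$ and all these words $w_s$ spell $k$-blocks. Put $\nu=N/(N-1)$.

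Let $w$ be a $(k-1)$-word. Average (4) over suffixes and discard the terms with equal indices. We find $i<j$ such that $u=w_iw_j^{-1}$ satisfies
$$\bar{\mathcal E}(u)\le2\nu\,\bar{\mathcal E}(w).$$
The word $u$ spells forward-directed $k$-arrows.

Next apply (5) to $u_1,\dots,u_N$, again averaging over suffixes, and discard the terms with $i=j$ or $j=l$. We obtain $k$-words $w'$ and $w''$, with two and three arrows respectively, such that
$$\bar{\mathcal E}(w')+\bar{\mathcal E}(w'')\le5\nu^2\bar{\mathcal E}(u)\le10\nu^3\bar{\mathcal E}(w).$$

Start with the one-letter $0$-word and iterate. We get an $n$-word $w^\tau$ of each type $\tau\in\{4,6\}^n$. Since $\nu^{3n}<3$,
$$\sum_\tau\mathcal E(w^\tau)\le6L^2\cdot10^n.$$
On the other hand, $h_B(B)=|B|/12$ for every long block $B$. Since $D\ge W$, this gives
$$\sum_\tau\mathcal E(w^\tau)\ge\sum_\tau\tau_1\cdots\tau_n\Big(1+\frac{\Lambda}{12n}\#\{k:\tau_k=6\}\Big)=10^n\Big(1+\frac\Lambda{20}\Big).$$
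Hence $L^2\ge\Lambda/120$. As $\Lambda$ is arbitrary, Theorem 1 follows. ∎

## 5. Proof of Proposition 4

Let $\mathcal T$ be a finite labelled tree. Contract the edges whose ends have equal labels. Choose a root, regarded as the top, and attach a half-line above it. In arguments of $\rho,\omega,W,D$ and in segments $[\cdot,\cdot]\subset T$, vertices of $\mathcal T$ stand for their labels.

An edge $e$ has an upper end $e^+$ and a lower end $e^-$. Give it length $d_e=D(e^+,e^-)$.

We shall construct vectors $\Delta_e$ with $|\Delta_e|^2\le d_e$. Add to each a new orthogonal component to make its squared norm exactly $d_e$. Place each vertex at the sum of these vectors along its path from the root.

Given distinct vertices $u,w$, let $v$ be the highest vertex of the path between them. Let $P$ and $P'$ be the branches from $v$ to $u$ and to $w$. Name them so that their lengths satisfy $a\le b$. For a family of vectors $\xi=(\xi_e)$, put
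$$\Phi(\xi)=\Big|\sum_{e\in P}\xi_e-\sum_{e\in P'}\xi_e\Big|^2-\sum_{e\in P\cup P'}|\xi_e|^2.$$
Our placement is a model precisely when, for all $u,w$,
$$\Phi(\Delta)\ge D(u,w)-a-b.\tag{12}$$

The family $\Delta$ will be an orthogonal sum of three families. The first handles branches not dominated by one edge. The second handles branches of very different lengths. The third handles what remains.

### 5.1. The first family

Here each edge drifts slightly in the direction of its ancestors. This is in the spirit of the moving-average construction of fractional Brownian motion [MV].

Put $\varphi(x)=\min\{x^{-1/4},x^{-1}\}$. For $e\in P\cup P'$, let $t_e$ be the distance in $\mathcal T$ from $v$ to $e^+$. Define
$$Q=a^{3/4}b^{1/4},\qquad\Gamma=\sum_{e\in P\cup P'}\int_0^{t_e}\varphi(r/d_e)\,dr.$$
Write $\operatorname{Ent}(P)$ for the entropy of the edge lengths of $P$. We have $\log(1+1/x)\le C\varphi(x)$ and $\int_0^t\log(1+d/r)\,dr=\operatorname{Ent}(t,d)$. Summing over edges gives
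$$\operatorname{Ent}(P)+\operatorname{Ent}(P')\le C\Gamma.\tag{13}$$

For $a>0$ we also have
$$\sum_{e\in P}\varphi\Big(\frac{r+t_e}{d_e}\Big)\le C\varphi(r/a),\qquad\int_0^\infty\varphi(r/a)\varphi(r/b)\,dr\le7Q,\tag{14}$$
and the analogue of the first inequality for $P'$. To prove the first, note that $\varphi(x)$ is comparable to $(1+1/x)^{1/4}-1$. Then use $\sum(y_e-1)\le\prod y_e-1$ for $y_e\ge1$; the product telescopes. For the second, split the integral at $a$ and $b$.

Let $\varphi_e\in L^2(\mathcal T)$ equal $\varphi(r/d_e)$ at the point at distance $r$ above $e^+$, and zero elsewhere. With $\kappa=n^{-2/3}$, set
$$M_e=\tfrac12\mathbf 1_e+\kappa\varphi_e.$$
Then $|M_e|^2=(\frac14+3\kappa^2)d_e$. The cross terms within the two branches total at least $\kappa\Gamma$. Functions from different branches overlap only above $v$. So (14) gives
$$\Phi(M)\ge\kappa\Gamma-C\kappa^2Q.\tag{15}$$

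### 5.2. The second family

Put $\psi(x)=-2^{-5}x^{-1/4}$ for $x<1$ and $\psi(x)=1/x$ for $x\ge1$. Let $\chi_{e,\sigma}$ be the indicator of the segment of length $\sigma$ going up from $e^+$. Define $R_e\in L^2((0,\infty);L^2(\mathcal T))$ by
$$R_e(\sigma)=\psi(\sigma/d_e)\,\sigma^{-1/2}\chi_{e,\sigma}.$$
Since $|\psi|\le\varphi$, we have $|R_e|^2\le3d_e$.

**Lemma 5.** We always have $\Phi(R)\ge-8\Gamma-CQ$. If $P'$ has an edge $g'$ with $d_{g'}\ge b/2$ and $t_{g'}\le a$, then
$$\Phi(R)\ge Q/256-C_0a-8\Gamma,$$
where $C_0$ is an absolute constant.

*Proof.* We have
$$\langle R_e,R_{e'}\rangle=\int_0^\infty\psi(\sigma/d_e)\,\psi(\sigma/d_{e'})\,(1-t/\sigma)_+\,d\sigma.$$
Here $t=|t_e-t_{e'}|$ for edges in one branch, and $t=\max\{t_e,t_{e'}\}$ for edges in different branches.

If $e'$ is above $e$ in one branch, then $t\ge d_{e'}$, and
$$|\langle R_e,R_{e'}\rangle|\le d_{e'}\int_t^\infty\varphi(\sigma/d_e)\frac{d\sigma}\sigma\le4d_{e'}\varphi(t/d_e)\le4\int_{e'}\varphi_e.$$
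These pairs contribute at least $-8\Gamma$ to $\Phi(R)$. This finishes the proof if $a=0$.

If $t_e<\sigma$, then $\varphi(\sigma/d_e)\le2\varphi((\sigma+t_e)/d_e)$. So (14) gives
$$\sum_{e\in P,\ e'\in P'}|\langle R_e,R_{e'}\rangle|\le CQ,\tag{16}$$
with an absolute constant. This proves the first claim, and the second when $b\le8a$.

Suppose $b>8a$, so that $d_{g'}>4a$. We bound $\sum_{e\in P,e'\in P'}\langle R_e,R_{e'}\rangle$ from above.

The edges above $g'$ form a branch of length at most $a$, so they contribute at most $Ca$ by (16). The edges below $g'$ contribute at most $\int_{b/2}^\infty ab\,\sigma^{-2}d\sigma=2a$. For $e'=g'$ we split the integral into three ranges.

- For $\sigma<a$, a term is positive only if $t_e<\sigma<d_e$. This holds for at most one $e$. The contribution is at most $2^{-10}\int_0^a(ab)^{1/4}\sigma^{-1/2}d\sigma=2^{-9}Q$.
- For $a\le\sigma<d_{g'}$, all terms are nonpositive. The interval $[2a,4a]$ contributes at most $-2a\cdot\frac14\cdot2^{-5}(b/8a)^{1/4}\cdot\frac12\le-2^{-8}Q$.
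- The range $\sigma\ge d_{g'}$ contributes at most $a$.

The total is at most $-2^{-9}Q+Ca$, and it enters $\Phi(R)$ with coefficient $-2$. ∎

### 5.3. The third family

Let $\theta,\mu\in(0,\frac1{10})$ be parameters.

Two edges of $T$ are *$k$-equivalent* if the shortest path containing both has no turn of level greater than $2k$. This means that all letters on that path agree beyond coordinate $2k$, so it is an equivalence relation. The *signature* of a $k$-block $B$ consists of $k$, the equivalence class of its edges, and $|B|$.

Let $(x,y)$ be an ordered pair of distinct vertices of $T$, and let $r=\rho(x,y)$. Its *test segment* is the part of $[x,y]$ at distance between $\theta^2r$ and $2\theta^2r$ from $x$.

A long block $B$ is *visible* for $(x,y)$ if it contains the test segment and $\theta r\le|B|\le r/\theta$. Parametrize it by $[0,6\ell]$ in the direction from $x$ to $y$. Call it *marked* if, in addition, $[x,y]$ contains $[3.5\ell,5.25\ell]$. The kind of a marked block is the kind of its turn at $4\ell$.

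Define a vector $\beta(x,y)$ with one coordinate for each pair (signature, kind). This coordinate equals

- $-\mu^{-2}\sqrt{|B|}$, if some marked block $B$ has this signature and kind;
- $\mu\sqrt{|B|}$, if there is no such marked block, but some visible block $B$ has this signature;
- $0$ otherwise.

**Lemma 6.** The visible blocks for a given pair have at most $K$ signatures, where $K$ depends only on $\theta$.

*Proof.* Let $j\ge0$ be maximal such that the test segment has at least two turns of level greater than $2j$. If there is no such $j$, put $j=0$.

Let $B$ be a visible $k$-block of type $\tau$. Then $k>j$. The length $\lambda$ of its $j$-sub-blocks is determined by the test segment: it is $1$ if $j=0$, and otherwise it is the distance between consecutive turns of level greater than $2j$.

By maximality of $j$, the test segment is covered by at most two $(j+1)$-sub-blocks. Hence $\theta^2r\le12\lambda$, and
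$$\tau_{j+1}\cdots\tau_k=|B|/\lambda\le12\theta^{-3}.$$
This leaves boundedly many possibilities for $(k,|B|)$. The equivalence class is determined by $k$ and the test segment. ∎

Put $\beta_e=\beta(e^+,e^-)$. By (10) and $|B|\le6|B|^{1-1/n}$, a block visible for $e$ satisfies
$$\theta d_e/C\le|B|\le6d_e/\theta.\tag{17}$$
So there is $C'=C'(\Lambda,\theta,\mu)$ such that
$$|\beta_e|^2\le C'd_e,\qquad\beta_e\perp\beta_{e'}\ \text{ whenever }d_e>C'd_{e'}.\tag{18}$$

For any edge $g$ of $P\cup P'$ it follows that
$$\Phi(\beta)\ge-C'(1+C')(a+b-d_g).\tag{19}$$
Indeed, if $\beta_g$ is orthogonal to all the other vectors on the path, then $\Phi(\beta)\ge-\sum_{e\ne g}|\beta_e|^2$. Otherwise $d_g\le C'(a+b-d_g)$, and we use $\Phi(\beta)\ge-\sum_e|\beta_e|^2$.

### 5.4. Verification of (12)

Set
$$\Delta_e=M_e\oplus\sqrt{\delta/n}\,R_e\oplus n^{-1/2}\beta_e.$$
We choose $\delta$, then $\theta$, then $\mu$ sufficiently small, as specified below. They depend only on $\Lambda$. For large $n$ we have $|\Delta_e|^2\le d_e$.

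Suppose that for infinitely many $n$ there are a labelled tree and vertices $u,w$ with
$$n\Phi(\Delta)<n\big(D(u,w)-a-b\big).\tag{20}$$
We work along this sequence. The symbols $O$ and $o$ may depend on $\delta,\theta,\mu$, whereas constants denoted by $C$ do not.

**Step 1: reduction to two comparable edges.** Let $g'$ be a longest edge of $P'$. By (13), $b-d_{g'}\le C\Gamma$. By (11) and (13), the right side of (20) is at most $C(\Gamma+\operatorname{Ent}(a,b))$. Moreover,
$$\operatorname{Ent}(a,b)\le a\big(1+\log(2b/a)\big)\le CQ,$$
with all three expressions read as zero if $a=0$.

Now (15), Lemma 5 and (19) give $n^{1/3}\Gamma<O(\Gamma+Q)$. Thus $a>0$ and $\Gamma=o(Q)$. In particular $d_{g'}\ge b/2$ for large $n$. Since $\Gamma\ge t_{g'}^{3/4}d_{g'}^{1/4}$, we also get $t_{g'}=o(a)$. The second part of Lemma 5 applies, and
$$n\Phi(\Delta)\ge\delta Q/256-\delta C_0a+\Phi(\beta)-o(Q).\tag{21}$$
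By (19), $\Phi(\beta)\ge-O(a)-o(Q)$. Comparing with (20) gives $(b/a)^{1/4}=O(1+\log(b/a))$. Therefore $b=O(a)$ and $\Gamma=o(a)$.

Let $g$ be a longest edge of $P$. By (13), the edges of $P\cup P'$ other than $g,g'$ have total length $o(a)$. By (18),
$$\Phi(\beta)\ge-2\langle\beta_g,\beta_{g'}\rangle-o(a).$$
By (11) and (13),
$$D(v,u)\le a+o(a/n),\qquad D(v,w)\le b+o(a/n).\tag{22}$$
Put $\Theta=n\big(D(u,w)-D(v,u)-D(v,w)\big)$. Then (20)–(22) give
$$\Theta\ge\delta Q/256-\delta C_0a-2\langle\beta_g,\beta_{g'}\rangle-o(a).\tag{23}$$

**Step 2: consequences of near equality.** From (20) and (21), $D(u,w)\ge a+b-O(a/n)$. On the other hand,
$$\omega(u,w)\le\omega(v,u)+\omega(v,w),$$
$$W(u,w)\le W(v,u)+W(v,w)+O(a/n).$$
In view of (22), both are equalities up to $o(a)$. Also $D(v,u)=a+o(a)$ and $D(v,w)=b+o(a)$.

Put $r=\rho(v,u)$ and $r'=\rho(v,w)$. By (10), $r$ and $r'$ are comparable and $a=O(r)$. Let $m$ be the median of $u,v,w$ in $T$, so that $\rho(u,w)=r+r'-2\rho(v,m)$. Dividing the near equality for $\omega$ by $r^{1-1/n}$ shows that $\rho(v,m)=o(r)$.

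Since $\omega\le D$ is a metric and the remaining edges have total length $o(a)$, we conclude that
$$\rho(g^+,m),\quad\rho(g^-,u),\quad\rho(g'^+,m),\quad\rho(g'^-,w)\quad\text{are all }o(r).\tag{24}$$

Choose a regular path $I\subset[u,w]$ with $V(I)=W(u,w)$, and a block $S\supset I$. Put $I_u=I\cap[m,u]$ and $I_w=I\cap[m,w]$. We have $V(I_u)\le W(v,u)$ and $V(I_w)\le W(v,w)$. So (9) and the near equality for $W$ give
$$V(I_u)\ge W(v,u)-o(r),\qquad V(I_w)\ge W(v,w)-o(r).\tag{25}$$
For large $n$ we also have $|I_u|\le2a$ and $|I|\le3b$.

**Step 3: for large $n$, no coordinate is negative in both $\beta_g$ and $\beta_{g'}$.** Suppose otherwise along a subsequence. Then there are $k$-blocks $B$ and $B'$, marked for $g$ and $g'$ respectively, with the same signature and kind.

Write $B=[0,6\ell]$ and $J=B\cap[m,u]$. By (24), $J$ starts within $(\theta^2+o(1))r$ of $m$ and contains $[3.6\ell,5.2\ell]$. Also $\ell\ge(\theta/6-o(1))r$.

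Since $W(v,u)\ge V(J)\ge\ell$, (25) shows that $I_u$ is nondegenerate. The same holds for $I_w$, so both start at $m$.

If $I_u$ did not reach the point $5.1\ell$ of $B$, then (6) would give
$$V(J)-V(I_u)\ge|J\setminus I_u|-(1+\Lambda)|I_u\setminus J|\ge\Big(\frac\theta{60}-(1+\Lambda)\theta^2-o(1)\Big)r.$$
This contradicts (25), provided $\theta<1/(100(1+\Lambda))$.

Hence $I_u$ contains the turns of $B$ at $4\ell$ and $5\ell$ in its interior. The turn at $5\ell$ determines the direction of the arrow following $4\ell$. So the turn at $4\ell$ has the same kind in $S$ as in $B$. The same argument applies to $B'$ and $I_w$.

We have found two distinct turns of $S$ of level $2k$ and of the same kind. Their edges are $k$-equivalent, so they lie in one $k$-sub-block of $S$. This contradicts the definition of a block.

**Step 4: the contradiction.** For $0<x\le y$, concavity gives
$$(x+y)^{1-1/n}\le y^{1-1/n}+(1-\tfrac1n)x^{1-1/n}.$$
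Apply this to $r$ and $r'$, use (10), and apply (7) to $I$ cut at $m$. We obtain
$$\Theta\le-c_1a+\Lambda\sum_{B\text{ active}}s_B,\tag{26}$$
where $c_1>0$ depends only on $\Lambda$. If $m\notin I$, the sum is empty.

Choose $\delta=c_1/(3C_0)$. By Step 3, Lemma 6 and (17), the positive terms in the coordinate expansion of $\langle\beta_g,\beta_{g'}\rangle$ total at most $12K\mu^2a/\theta$. For small $\mu$ this is at most $c_1a/6$. Let $\mathcal N$ be the absolute value of the sum of the negative terms. Then (23) and (26) give, for large $n$,
$$\Lambda\sum_{B\text{ active}}s_B>\delta Q/256+2\mathcal N.\tag{27}$$

*Case 1: every active block has $s_B\le10\theta b$.* Apply (8) with $x=\min\{2a,10\theta b\}$ and $y=3b$:
$$\sum s_B\le Cx\log(6b/x)\le Cx^{7/8}b^{1/8}\le C\theta^{1/8}Q.$$
This contradicts (27) when $\theta$ is small in terms of $\Lambda$ and $\delta$.

*Case 2: some active block $B$ has $s_B>10\theta b$.* Then $b\le6^n/\theta$. Since $r^{1-1/n}$ and $r'^{\,1-1/n}$ are at most $(1+o(1))b$, for large $n$ we have
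$$10\theta b<r,r'\le7b,\qquad10\theta b<|B|\le4b.$$
The block $B$ contains the first $10\theta b$ of both $[m,u]$ and $[m,w]$. By (24) it contains both test segments, and it is visible for both $g$ and $g'$.

Write $B=[0,6\ell]$. Since $h_B(I)>0$, we have $I\supset[0.5\ell,5.5\ell]$. In one of the two directions along $B$, the point $m$ has coordinate at most $3\ell$. By (24), $B$ is marked for the corresponding edge, $g$ or $g'$.

Thus some coordinate equals $-\mu^{-2}\sqrt{|B|}$ in one of the two vectors. By visibility and Step 3, it equals $\mu\sqrt{|B|}$ in the other. Hence
$$\mathcal N\ge|B|/\mu\ge10\theta b/\mu.$$
But the lengths of the active blocks grow geometrically and are at most $4b$, so $\sum s_B\le6b$. This contradicts (27) when $\mu<\theta/\Lambda$.

Both cases are impossible. So (12) holds for all labelled trees once $n$ is large. This proves Proposition 4 and completes the proof of Theorem 1. ∎
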